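\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\gG}{\mathbf G}
\newcommand{\gH}{\mathbf H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dws}{\delta_{\rm ws}}
\newcommand{\ws}[1]{\langle #1\rangle_{\rm ws}}
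\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Lie}{Lie}

\title{A uniform B\'ezout inequality for weakly optimal subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binyamini and Daw bounded the degrees of the weakly optimal subvarieties of a subvariety $V$ of a Shimura variety $S$, and of the families in which they move, by a polynomial in $\deg V$ that depends on $S$. We sharpen their theorem by (1) proving a B\'ezout inequality for these families, which gives $\deg W\le c\,(\deg V)^{\dim V-\dim W+1}$ for every weakly optimal $W$; (2) giving an explicit $c$ that, at neat level, depends only on $\dim S$; (3) showing that the exponent is optimal for all values of $\dim V\geq\dim W\geq1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the quantitative form of the geometric part of the following conjecture.

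\begin{conj}[Zilber--Pink]
A subvariety of a Shimura variety has only finitely many optimal subvarieties.
\end{conj}

Let $V$ be an irreducible subvariety of a Shimura variety $S$. An irreducible subvariety $W\subset V$ lies in a smallest weakly special subvariety $\ws W$, and its \emph{weakly special defect} is $\dws(W)=\dim\ws W-\dim W$. It is \emph{weakly optimal} in $V$ if every strictly larger irreducible subvariety of $V$ has strictly larger defect. The same definition with special subvarieties gives the optimal subvarieties. These are weakly optimal, as are the maximal weakly special subvarieties of $V$. Daw and Ren \cite{DR} showed that the weakly optimal subvarieties occur in finitely many families, and Binyamini and Daw made this effective.

\begin{teo}[\cite{BD}, Theorems 3--5]\label{thm:BD}
The weakly optimal subvarieties of $V$ are the irreducible components of the fibers of finitely many constructible families. There is a polynomial $f_S$, depending on $S$, such that $f_S(\deg V)$ bounds the degree of each of them, and also the complexity of the sets $\Pi(d)$ that parametrize the families.
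\end{teo}

The degree of $f_S$ is left unspecified; it comes from multiplicity estimates on an auxiliary variety of large dimension. The coefficients depend on equations for $S$ and for its canonical connection, which are not known in general. Here we find the correct exponent, and we eliminate all dependence on $S$ other than through its dimension.

Throughout, $S=\Gamma\backslash X$ is a connected Shimura variety of dimension $n\geq1$ with $\Gamma$ neat (for other $\Gamma$, see Remark \ref{rem:neat}). Degrees refer to the Baily--Borel line bundle $L$, and a \emph{form of weight $w$} is a section of $L^{w}$ on the Baily--Borel compactification. Let $\wt V$ be the least positive integer such that $V$ is the common zero set in $S$ of forms of weight at most $\wt V$. Put
\[
\mu(V)=\min\{\wt V,\deg V\},\qquad c_n=(2n)^{300n^4}.
\]
A \emph{triple} $T=(X_\gH,X_1,X_2)$ is a pre-special subvariety of $X$ with a $\QQ$--splitting $X_\gH=X_1\times X_2$. It gives morphisms of Shimura varieties
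\[
S_{T,2}\xleftarrow{\ \phi_T\ }S_T\xrightarrow{\ \iota_T\ }S,
\]
with $S_T$ and $S_{T,2}$ uniformized by $X_\gH$ and $X_2$. A \emph{family in $V$} is a pair $F=(T,Z)$, where $Z\subset\iota_T^{-1}(V)$ is an irreducible subvariety that is Hodge generic in $S_T$. Its \emph{support} is $|F|=\iota_T(Z)$. We write $k_F$ for the generic fiber dimension of $\phi_T|_Z$, and $d_F=\dim X_1-k_F$.

\begin{teo}\label{thm:main}
Let $V\subset S$ be an irreducible subvariety of dimension $m$. There exist a finite set $\cF$ of families in $V$ and, for each $(T,Z)\in\cF$, a dense Zariski open subset $Z^\circ\subset Z$, with the following properties.
\begin{itemize}
\item[(i)] The weakly optimal subvarieties of $V$ of weakly special defect $d$ are precisely the $\iota_T(W_T)$, where $F=(T,Z)\in\cF$ has $d_F=d$ and $W_T$ is an irreducible component of a fiber of $\phi_T|_Z$ such that $W_T\cap Z^\circ\neq\emptyset$.
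\item[(ii)] For $0\le j\le m$,
\[
\sum_{F\in\cF,\ \dim|F|=j}\deg|F|\ \le\ c_n\deg(V)\,\mu(V)^{m-j}.
\]
\item[(iii)] For $F\in\cF$, the support $|F|$ is an irreducible component of the common zero set of some forms of weight at most $c_n\,\mu(V)$.
\end{itemize}
\end{teo}

In particular, (ii) bounds the number of families. For their members we obtain the following.

\begin{teo}\label{thm:degree}
Every weakly optimal subvariety $W$ of $V$ satisfies
\[
\deg W\le c_n\deg(V)\,\mu(V)^{\dim V-\dim W}\le c_n\deg(V)^{\dim V-\dim W+1}.
\]
\end{teo}

The method also bounds the complexity of the sets $\Pi(d)$ of Theorem \ref{thm:BD} by $O_S(\deg(V)^{m+1})$; see Corollary \ref{cor:Pi}.

\subsection{Optimality}
The exponents in Theorem \ref{thm:degree} for $\dim W\geq1$, and in Theorem \ref{thm:main} (ii) for $j\ge1$, cannot be lowered.

\begin{teo}\label{thm:sharp}
Suppose that either
\begin{itemize}
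\item[(a)] $S=Y(3)^n$ is a power of the modular curve of level $3$, and $1\le k\le m<n$; or
\item[(b)] $S$ has $\QQ$--simple adjoint group, $m=n-1$, and the largest dimension $k$ of a proper weakly special subvariety of $S$ is positive.
\end{itemize}
Then there exist $\varepsilon>0$ and irreducible subvarieties $V\subset S$ of dimension $m$ and arbitrarily large degree, each having a maximal weakly special subvariety $W$ of dimension $k$ with $\deg W\geq\varepsilon\deg(V)^{m-k+1}$.
\end{teo}

We make no claim that $c_n$ has the optimal size, and we do not bound the degrees of the closures $\ws W$.

\subsection{The method}
As in \cite{BD}, we detect weakly optimal subvarieties through the tangencies of vector fields on a flat bundle over $S$, and we identify them with the Ax--Schanuel theorem. There are two main differences. First, we use no multiplicity estimates. We stratify by log canonical thresholds and by ranks of first derivatives, and we show that the total degree of the strata is \emph{linear} in the degree of the variety being stratified (Proposition \ref{prop:strat}). Applied to a polarization that is large only in the direction of $S$, this gives the exponent. Second, we use vanishing theorems to trivialize the flat bundle by forms whose weight is bounded in terms of $n$. This gives the uniformity.

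\subsection{Literature review}
The closest earlier work is \cite{BD}. Before it, Daw, Javanpeykar and K\"uhne \cite{DJK} had bounded the degrees of non-facteur maximal special subvarieties, and Binyamini \cite{Bin} had treated products of modular curves. Baldi, Klingler and Ullmo \cite{BKU} extended the finiteness theorem to variations of Hodge structure. Baldi and Urbanik \cite{BU} covered the mixed case, with an algorithm and a priori degree bounds that depend on the variation. Their setting is more general than ours, and we borrow their device of using a deliberately redundant parameter space. Related effective results are due to Pila and Scanlon \cite{PS} and, for non-arithmetic ball quotients, to Hu and Zhang \cite{HZ}. A very recent preprint on effective Zilber--Pink for mixed Shimura varieties is cited in \cite{ADEF}; we have not seen it and make no comparison with it.

Bounds of the shape of Theorem \ref{thm:main} (ii) go back to the Cayley--Salmon bound for lines on a surface, and Mart\'inez \cite{Mar} proved one for torsion cosets in tori. Our use of multiplier ideals is in the tradition of Ein and Lazarsfeld \cite{EL}. The triangular counting argument in Section \ref{sec:count} resembles the proof of the zero-pattern bound in \cite{RBG}.

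\section{Generalities}

\subsection{Degrees}
Varieties are complex, and subvarieties are closed unless we say otherwise. In this section $\bar M$ is a smooth irreducible projective variety of dimension $N$, with canonical divisor $K$. For a nef divisor $D$ and an irreducible locally closed $Y\subset\bar M$ of dimension $l$, put $\deg_DY=D^l\cdot\bar Y$. For reducible $Y$ we sum over all irreducible components.

If $Y$ is irreducible, $D$ is base point free and $\deg_DY>0$, then for $t\geq1$
\begin{equation}\label{eq:hilb}
\dim H^0(\bar M,tD)|_Y\le t^l\deg_DY+l .
\end{equation}
Indeed, the restricted linear system maps $\bar Y$ onto a non-degenerate variety of dimension $l$ and degree at most $t^l\deg_DY$, and the degree of such a variety exceeds its codimension.

\subsection{Multiplier ideals}
For a non-zero ideal sheaf $\fb$ on $\bar M$, let $\cJ(\fb^c)$ denote the multiplier ideal and $\lct_q\fb$ the log canonical threshold at $q$. We use the following facts \cite[Sections 9.2--9.4]{Laz}.
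\begin{itemize}
\item[(M1)] On the zero set of $\fb$, the function $\lct_q\fb$ takes finitely many values, all rational and in $(0,N]$. The zero set of $\cJ(\fb^c)$ is $\{q:\lct_q\fb\le c\}$. Where $\fb$ defines a smooth subscheme, the threshold is its codimension.
\item[(M2)] If $\lct_q\fb=c$, then $\cJ(\fb^c)$ is radical near $q$. (On a log resolution, the divisor defining $\cJ(\fb^c)$ has all coefficients at least $-1$ over a neighbourhood of $q$.)
\item[(M3)] (Nadel vanishing.) If $D$ is nef and big and $\fb(tD)$ is globally generated, then $H^i(\bar M,\cJ(\fb^c)(K+sD))=0$ for $i>0$ and all integers $s>ct$.
\end{itemize}

\begin{lem}\label{lem:interp}
Let $D$ be nef and big, and let $\Lambda$ be a set of isolated points of the common zero set of some sections of $\cO(tD)$. If $s>Nt$, then the sections of $\cO(K+sD)$ take arbitrary values on $\Lambda$.
\end{lem}

\begin{proof}
Let $\fb$ be the ideal defined by these sections and $\cJ=\cJ(\fb^N)$. By (M1), the points of $\Lambda$ are isolated points of the support of $\cO/\cJ$. By (M3), every section of $(\cO/\cJ)(K+sD)$ lifts to $\bar M$.
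\end{proof}

\subsection{Global generation}
We say that a sheaf on $\bar M$ is \emph{generated over} an open set $M$ if its global sections on $\bar M$ generate it at each point of $M$.

\begin{lem}\label{lem:reg}
Let $D$ be base point free, and suppose that the morphism it defines is quasi-finite on a non-empty open set $M$. Let $\cE$ be a coherent sheaf with $H^i(\bar M,\cE(tD))=0$ for all $i>0$ and $t\geq0$. Then $\cE(ND)$ is generated over $M$.
\end{lem}

\begin{proof}
Let $\psi:\bar M\to M'$ be the Stein factorization, so that $D\sim\psi^*D'$ with $D'$ ample and base point free. By Zariski's main theorem, $\psi$ is an isomorphism over the open set $\psi(M)$. The Leray spectral sequence for $t\gg0$ shows that $R^i\psi_*\cE=0$ for $i>0$. Hence $(\psi_*\cE)(tD')$ has no higher cohomology for $t\geq0$, and $(\psi_*\cE)(ND')$ is globally generated by Mumford's theorem \cite[Theorem 1.8.5]{Laz}.
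\end{proof}

\section{Shimura varieties and weakly special subvarieties}

\subsection{Shimura varieties}
Let $S=\Gamma\backslash X$ be associated with a Shimura datum component $(\gG,X)$, where $\gG$ is the generic Mumford--Tate group, and a neat arithmetic group $\Gamma$. We follow the conventions of \cite[Section 3]{BD}. Passing to $\gG^\ad$ changes neither $S$ nor its weakly special subvarieties, so we assume that $\gG$ is adjoint. Let $\pi:X\to S$ be the covering map and $\check X\supset X$ the compact dual.

Let $S^*$ be the Baily--Borel compactification, and let $\bar S$ be a smooth projective toroidal compactification with simple normal crossing boundary $B$. By \cite[Proposition 3.4]{Mum}, the ample line bundle $L$ on $S^*$ pulls back to $\cO(K_{\bar S}+B)$, which we also call $L$. The degree $\deg Y=\deg_LY$ of an irreducible $Y\subset S$ is therefore a positive integer. The invariant metric on $L$ is good in the sense of Mumford \cite[Theorems 1.4 and 3.1]{Mum}, and remains so on a log resolution of $\bar Y$. Its Chern form $\omega$ thus satisfies
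\begin{equation}\label{eq:vol}
\deg Y=\int_Y\omega^{\dim Y}.
\end{equation}

\subsection{Triples}\label{sec:triples}
A triple $T=(X_\gH,X_1,X_2)$ comes from a Shimura subdatum with generic Mumford--Tate group $\gH$ and a decomposition $\gH^\ad=\gH_1\times\gH_2$ over $\QQ$, in which either factor may be trivial. There are countably many triples. Put $\Gamma_\gH=\Gamma\cap\gH(\QQ)_+$, let $\Gamma_2$ be its image in $\gH_2(\QQ)$, and set
\[
S_T=\Gamma_\gH\backslash X_\gH,\qquad S_{T,2}=\Gamma_2\backslash X_2,\qquad e_T=\dim X_1 .
\]
Both groups are neat and arithmetic. The morphism $\iota_T$ is finite and unramified. The weakly special subvarieties of $S$ are, by definition, the images $\pi(X_1\times\{x_2\})$ of the fibers of the maps $\phi_T$. Only countably many pass through a given point.

The fiber of $\iota_T$ through a Hodge generic point of $S_T$ is a single point, by the proof of \cite[Lemma 2.2]{UY}. Hence $Z\to|F|$ is birational for every family $F=(T,Z)$.

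We use two immediate consequences of the definition of weak optimality. A weakly optimal $W\subset V$ is an irreducible component of $V\cap\ws W$. Any irreducible $W\subset V$ lies in a weakly optimal subvariety of defect at most $\dws(W)$.

\subsection{The Ax--Schanuel theorem}
The following statement is \cite[Theorem 1.1]{MPT}, applied in the Shimura variety covering $\ws W$.

\begin{teo}[Mok--Pila--Tsimerman]\label{thm:AS}
Let $A\subset X$ be a connected locally closed complex submanifold contained in an algebraic subvariety of $\check X$ of dimension $e$. Let $W$ be the Zariski closure of $\pi(A)$. Then $\dws(W)\le e-\dim A$.
\end{teo}

\section{The adjoint bundle and uniform coordinates}\label{sec:charts}

\subsection{The adjoint bundle}
Let $\fg$ be the sum of the simple ideals of $\Lie\gG_\CC$ that act non-trivially on $\check X$, and let $r=\dim\fg$. Then $r$ is the real dimension of ${\rm Aut}(X)$, whose isotropy groups embed in ${\rm U}(n)$. Hence $3\le r\le n^2+2n$.

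Let $\cG$ be the canonical extension to $\bar S$ of the flat bundle $\Gamma\backslash(X\times\fg)$. Canonical extension is an exact tensor functor on automorphic bundles. It agrees with Deligne's extension on flat bundles, and it sends $\Omega^1_S$ to $\Omega^1_{\bar S}(\log B)$; see \cite[Section 3]{Mum} and \cite[Section 4]{Har}. Thus $\cG$ has trivial determinant, a Lie bracket, a logarithmic connection $\nabla$, and a Hodge filtration $F^1\subset F^0\subset\cG$ with
\[
F^1\cong\Omega^1_{\bar S}(\log B),\qquad \cG/F^0\cong T_{\bar S}(-\log B).
\]
The second isomorphism is given by the action of $\fg$ on $X$. The bracket makes $F^0/F^1$ a quotient of $F^1\otimes\cG/F^0$.

\begin{lem}\label{lem:uniform}
Let $a=2^{n+1}(n+1)(n+2)!$.
\begin{itemize}
\item[(i)] $L^a$ is globally generated, and $L^a(-B)$ and $\cG\otimes L^a$ are generated over $S$.
\item[(ii)] Every irreducible $V\subset S$ satisfies $\wt V\le a^{\dim V+1}\deg V$.
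\end{itemize}
\end{lem}

\begin{proof}
Let $B^*$ be the push-forward of the divisor $B$ to $S^*$. Then $K_{S^*}+B^*$ is an ample Cartier divisor in the class of $L$, with pull-back $K_{\bar S}+B$. So $(S^*,B^*)$ is log canonical. Fujino's theorem \cite[Theorem 1.1 and Remark 1.2]{Fuj} implies that, for a nef Cartier divisor $L$ on a projective log canonical pair of dimension $n$, if $2L$ minus the log canonical divisor is ample, then $a_0L$ is base point free for $a_0=2^{n+1}(n+2)!$. Note that $a=(n+1)a_0$.

Let $\psi_0$ and $\psi$ be the morphisms on $\bar S$ defined by $L^{a_0}$ and $L^a$. They are quasi-finite on $S$. Let $s\in S$, and apply Lemma \ref{lem:interp} to $D=L$, $t=a_0$ and $\Lambda=S\cap\psi_0^{-1}(\psi_0(s))$. We get a section of $K_{\bar S}\otimes L^{a-1}=L^a(-B)$ that is non-zero at $s$ and vanishes on the rest of $\Lambda$. Hence $L^a(-B)$ is generated over $S$, and $\psi^{-1}(\psi(s))=\{s\}$. It follows that $V=S\cap\psi^{-1}(\psi(\bar V))$. The variety $\psi(\bar V)$ has degree $a^{\dim V}\deg V$, so it is the zero set of polynomials of at most that degree. This proves (ii).

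The bundle $F^1$ is the smallest Hodge subbundle of the polarized integral variation $\Lie\gG$, which has unipotent local monodromy. It is therefore nef \cite[Section 4]{Kaw}. Since $T_{\bar S}(-\log B)\otimes L\cong\wedge^{n-1}F^1$, all three graded pieces of $\cG\otimes L$ are nef, and so is $\cG\otimes L$. Its determinant is $L^r$. For $t\geq1$ the line bundle $\cO(r+1)\otimes L^t$ on $\PP(\cG\otimes L)$ is nef and big, so Kawamata--Viehweg vanishing gives
\[
H^i(\bar S,K_{\bar S}\otimes\cG\otimes L^{r+1+t})=0\qquad(i>0,\ t\geq1).
\]
As $a_0\geq r+3$, Lemma \ref{lem:reg} applies to $\cE=K_{\bar S}\otimes\cG\otimes L^{a_0-1}$ and $D=a_0L$. It shows that $\cG\otimes L^a(-B)$, and hence $\cG\otimes L^a$, is generated over $S$.
\end{proof}

\subsection{Trivializations}
Choose a section $f$ of $L^a(-B)\subset L^a$ and sections $s_1,\dots,s_r$ of $\cG\otimes L^a$. Then
\[
\Delta=f\cdot s_1\wedge\dots\wedge s_r
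\]
is a form of weight $b=a(r+1)$ vanishing on $B$. For a general choice, $\Delta$ is non-zero on any given finite subset of $S$. Let $E$ be its divisor on $\bar S$. The complement $U\subset S$ of $E$ is affine, since $L$ is ample on $S^*$. By induction on the dimension of the uncovered set, $S$ is covered by $n+1$ such open sets. We fix such a cover and call its members \emph{charts}.

Over a chart $U$, the $e_i=s_i/f$ form a frame of $\cG$. The $e_i$ and, by Cramer's rule, the dual frame $e_i^*$ have poles bounded by $E$. So do the images $v_i$ of the $e_i$ in $T_{\bar S}(-\log B)$, which span $T_U$. Since $\nabla e_j$ is a section of $\cG\otimes\Omega^1_{\bar S}(\log B)(2E)$, we obtain
\begin{equation}\label{eq:poles}
e_l^*([e_i,e_j])\in H^0(\bar S,3E),\qquad e_l^*(\nabla_{v_i}e_j)\in H^0(\bar S,4E).
\end{equation}

\subsection{The vector fields}\label{sec:fields}
Let $p:M\to U$ be the total space of $\cG\oplus\cG$ over a chart. It is an open subset of $\Gamma\backslash(X\times\fg^2)$, and the frame gives
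\[
M=U\times\AAA^{2r}\subset\bar M=\bar S\times\PP^{2r},\qquad N=\dim M=n+2r.
\]
For $u=(u_1,u_2)\in\fg^2$, let $\fh(u)$ be the derived algebra of the Lie algebra generated by $u_1$ and $u_2$. It is the Lie algebra of a connected algebraic subgroup $H(u)$ of $\gG_\CC$ \cite[Corollary 7.9]{Bor}. Every semisimple subalgebra of $\fg$ has the form $\fh(u)$, because it is perfect and has two generators \cite{Kur}.

The algebra $\fh(u)$ is spanned by the iterated brackets $\beta(u)=[u_{i_1},[\dots,[u_{i_{l-1}},u_{i_l}]]]$ with $2\le l\le r+1$, since their span grows strictly with the length until it stabilizes. Each such $\beta$ defines a $\Gamma$--invariant vector field
\[
\xi_\beta(x,u)=(\beta(u)\cdot x,\ 0)
\]
on $X\times\fg^2$, and so a vector field on $M$. Let $\Xi$ be the finite set of these fields. Their span $\cD_q$ at $q=[x,u]$ is the tangent space of $H(u)x\times\{u\}$.

\begin{lem}\label{lem:fields}
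Let $w\geq1$ be an integer, let $H_\infty$ be the hyperplane at infinity in $\PP^{2r}$, and put $D=2N(wE+H_\infty)$. Then $D$ is effective and base point free, with affine complement $M$. The sheaf $T_{\bar M}(D)$ is generated over $M$, and the elements of $\Xi$ are global sections of it.
\end{lem}

\begin{proof}
The $v_i$ and the coordinate fields of $\AAA^{2r}$ span $T_M$, so only the last assertion needs proof. The horizontal lift $\tilde v_i$ of $v_i$ differs from $v_i$ by a linear vector field on $\AAA^{2r}$ with coefficients $-e_l^*(\nabla_{v_i}e_j)$. By \eqref{eq:poles} it is a section of $T_{\bar M}(4E)$. Now $\xi_\beta=\sum_ie_i^*(\beta(u))\,\tilde v_i$. By \eqref{eq:poles} again, $e_i^*(\beta(u))$ is a polynomial on $\AAA^{2r}$ of degree at most $r+1$ with coefficients in $H^0(\bar S,3rE)$. Finally, $3r+4\le2N$.
\end{proof}

\section{The main construction}\label{sec:main}

In this section we construct $\cF$ and prove Theorem \ref{thm:main} (i). If $m=0$ or $m=n$, then $V$ is its own only weakly optimal subvariety, and Theorems \ref{thm:main} and \ref{thm:degree} are clear, using Lemma \ref{lem:uniform} for (iii). So let $0<m<n$, and define $D$ as in Lemma \ref{lem:fields} with $w=\wt V$.

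Let $U$ be a chart meeting $V$, and put $Y=(V\cap U)\times\AAA^{2r}$. If $h$ is a form of weight $w'\le w$, then $h^b/\Delta^{w'}\in H^0(\bar M,D)$. Hence $Y$ is the zero set in $M$ of elements of $H^0(\bar M,D)$. We now apply Proposition \ref{prop:strat}, which is proved in Section \ref{sec:diff} using only Section 2. It partitions $Y$ into finitely many smooth irreducible locally closed \emph{strata} $\Sigma$, on each of which
\[
e_\Sigma=\dim\cD_q\qquad\text{and}\qquad k_\Sigma=\dim(\cD_q\cap T_q\Sigma)
\]
are independent of $q$. We do this for every chart meeting $V$. Let $V_\Sigma\subset V$ be the Zariski closure of $p(\Sigma)$.

\begin{lem}\label{lem:leaves}
The subbundle $\cD\cap T\Sigma$ is integrable. The germ $\cL_q$ of its leaf at $q=[x,u]$ has the form $A_q\times\{u\}$, where $A_q$ is a germ of submanifold of dimension $k_\Sigma$ contained in $H(u)x\cap\pi^{-1}(V_\Sigma)$.
\end{lem}

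\begin{proof}
Since $\cD$ has constant rank on $\Sigma$, a local section of $\cD\cap T\Sigma$ is the restriction of a holomorphic combination of the $\xi_\beta$. The bracket $[\xi_\beta,\xi_{\beta'}]$ has the value $\pm([\beta(u),\beta'(u)]\cdot x,0)$, which lies in $\cD$. So the bracket of two such sections lies in $\cD$, and it is tangent to $\Sigma$. Along a path in a leaf, $u$ is constant and $\dot x=\eta(t)\cdot x$ with $\eta(t)\in\fh(u)$. Thus $x$ stays in one $H(u)$--orbit.
\end{proof}

For a triple $T$ and $l\geq0$, let $V_T(l)$ be the closed set of points of $\iota_T^{-1}(V)$ at which the fiber of $\phi_T|_{\iota_T^{-1}(V)}$ has dimension at least $l$. For closed $Z\subset S_T$, we say that $\cL_q$ \emph{lifts to $Z$} if the germ $p:\cL_q\to S$ factors through $\iota_T$ by a germ of holomorphic map into one fiber of $\phi_T|_Z$. The next lemma is a countability argument of the kind used in \cite{DR,BD,BU}.

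\begin{lem}\label{lem:baire}
For each stratum $\Sigma$ there exist a triple $T$, an integer $l$ with $e_T-l\le e_\Sigma-k_\Sigma$, and an irreducible component $Z$ of $V_T(l)\cap\iota_T^{-1}(V_\Sigma)$, such that $\cL_q$ lifts to $Z$ for every $q\in\Sigma$.
\end{lem}

\begin{proof}
There are countably many $\alpha=(T,l,Z)$ of the stated kind. Let $Q_\alpha$ be the set of $q\in\Sigma$ for which $\cL_q$ lifts to $Z$. Since $\iota_T$ is finite and unramified, the preimage of a suitable small neighbourhood $\Omega$ of a point of $S$ is a finite disjoint union of branches, each embedded as a closed submanifold of $\Omega$.

The $Q_\alpha$ cover $\Sigma$. Indeed, let $W'\subset V_\Sigma$ be the Zariski closure of $\pi(A_q)$, and let $l=\dim W'$. Write $\ws{W'}$ as the image of a fiber of some $\phi_T$. By Lemma \ref{lem:leaves} and Theorem \ref{thm:AS}, we have $e_T-l=\dws(W')\le e_\Sigma-k_\Sigma$. The irreducible germ $\pi(A_q)$ lies in the image of one branch of this fiber, so it lifts to the fiber. The Zariski closure of the lift is irreducible and maps onto $W'$. It therefore lies in a component $Z$ of $V_T(l)\cap\iota_T^{-1}(V_\Sigma)$.

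Each $Q_\alpha$ is a closed analytic subset. To see this, take a foliation chart of $\Sigma$ that is a product of two polydiscs and is mapped by $p$ into some $\Omega$ as above. Shrinking $\Omega$, we may suppose that on each branch $Z$ is cut out by, and $\phi_T$ is given by, holomorphic functions on $\Omega$. Then $\cL_q$ lifts to $Z$ if and only if, for some branch, the former functions vanish and the latter are constant on the plaque through $q$. This is an analytic condition on the transversal coordinates.

As $\Sigma$ is a connected manifold, Baire's theorem shows that some $Q_\alpha$ equals $\Sigma$.
\end{proof}

We attach a family to $\Sigma$ as follows. Fix $(T,l,Z)$ as in Lemma \ref{lem:baire}. Then $\iota_T(Z)=V_\Sigma$, since $\iota_T(Z)$ is closed and contains $p(\Sigma)$. Let $X_{\gH'}\subset X_\gH$ uniformize the smallest special subvariety of $S_T$ containing $Z$. Let $\gH_1'$ be the product of the simple factors of $\gH'^{\ad}$ whose Lie algebras map to zero in $\Lie\gH_2$. This defines a triple $T'$ and a finite morphism $\nu:S_{T'}\to S_T$ with
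\begin{equation}\label{eq:shrink}
\phi_T\circ\nu=\nu_2\circ\phi_{T'},\qquad \nu_2:S_{T',2}\to S_{T,2}\ \text{ unramified}.
\end{equation}
Indeed, the differential of $X_{\gH'}\to X_2$ is the $(-1,1)$--part of $\Lie\gH'_\CC\to\Lie\gH_{2,\CC}$, so its kernel is the tangent space of $X_1'$. In particular $e_{T'}\le e_T$. Choose an irreducible $Z'\subset S_{T'}$ with $\nu(Z')=Z$. It is Hodge generic, so $F_\Sigma=(T',Z')$ is a family in $V$ with support $V_\Sigma$.

By a \emph{member} of a family $F=(T,Z)$ we mean the image in $S$ of a $k_F$--dimensional irreducible component of a fiber of $\phi_T|_Z$.

\begin{prop}\label{prop:member}
Every weakly optimal subvariety $W$ of $V$ is a member of some family $F=F_\Sigma$ with $d_F=\dws(W)$.
\end{prop}

\begin{proof}
Put $k=\dim W$ and $e=\dim\ws W$. Write $\ws W=\pi(X_W)$, where $X_W$ is a slice $X_1\times\{x_2\}$ of some triple. Then $X_W$ is open in a closed orbit in $\check X$ of a semisimple subgroup, and we may take this subgroup to be of the form $H(u)$.

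Choose a chart $U$ meeting $W$, and a small connected submanifold $A\subset X_W$ that $\pi$ maps isomorphically onto an open subset of $W\cap U$. After shrinking $A$, the set $A\times\{u\}$ lies in one stratum $\Sigma$. Let $q$ be one of its points. Then $e_\Sigma=e$, and $A\times\{u\}$ is tangent to $\cD\cap T\Sigma$, so $A\subset A_q\subset X_W$ as germs. The Zariski closure of $\pi(A_q)$ is thus an irreducible subvariety of $V\cap\ws W$ containing $W$. It must equal $W$, and so $k_\Sigma=k$.

Let $(T,l,Z)$ be the data fixed for $\Sigma$, and let $W_T\subset Z$ be the Zariski closure of a lift of $\cL_q$. Then $\iota_T(W_T)=W$. Let $W'$ be any irreducible component, containing $W_T$, of a fiber of $\phi_T|_{V_T(l)}$. Since $\dim W'\geq l$,
\[
\dws(\iota_T(W'))\le e_T-l\le e-k=\dws(W).
\]
Weak optimality forces $\iota_T(W')=W$, and hence $W'=W_T$. It follows that $l\le k$, so that $e_T\le e$, and that $W_T$ is a $k$--dimensional component of a fiber of $\phi_T|_Z$. In particular, the generic fiber dimension of $\phi_T|_Z$ is at most $k$. It is also at least $k$: the lifted leaves pass through a subset of $Z$ that maps onto $p(\Sigma)$, and such a subset is Zariski dense because $\iota_T$ is finite.

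Finally, pass to $F=(T',Z')$. By \eqref{eq:shrink} and the finiteness of $\nu$, we have $k_F=k$, and an irreducible subvariety of $Z'$ mapping onto $W_T$ is a component of a fiber of $\phi_{T'}|_{Z'}$. So $W$ is a member of $F$. This gives $e\le e_{T'}\le e_T\le e$, whence $d_F=e-k$.
\end{proof}

Let $\cF$ be the set of those $F=F_\Sigma$ that have a member which is weakly optimal of defect $d_F$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For $F=(T,Z)$ and $F'=(T',Z')$ in $\cF$, write $F'\succ F$ if either $d_{F'}<d_F$, or $d_{F'}=d_F$ and $k_{F'}>k_F$. Let $Z(F')\subset Z$ be the image of the set of points of $Z\times_SZ'$ at which $(\phi_T,\phi_{T'})$ has fiber dimension at least $k_F$. It is closed, because the projection to $Z$ is finite. Define $Z^\circ$ by removing from $Z$ the sets $Z(F')$ with $F'\succ F$, together with the locus where $\phi_T|_Z$ has fiber dimension greater than $k_F$.

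A fiber component meeting $Z^\circ$ has dimension $k_F$. Let $W_T$ be any fiber component of that dimension, and let $W=\iota_T(W_T)$, so that $\dws(W)\le d_F$. We claim that $W_T\subset Z(F')$ if and only if $W$ lies in the image of a fiber $Z'_y$ of $\phi_{T'}|_{Z'}$. If it does, then some component of $W_T\times_SZ'_y$ maps onto $W_T$. Conversely, take a point of $W_T\subset Z(F')$ lying on no other component of its fiber. Some point above it lies on an irreducible subvariety of $Z\times_SZ'$ of dimension at least $k_F$ that is contracted by both maps, and this subvariety must project onto $W_T$. The claim follows.

Suppose that $W_T$ misses $Z^\circ$. By the claim, $W$ lies in the image $W'$ of a fiber component of some $F'\succ F$. We have $\dim W'\geq k_{F'}$ and $\dws(W')\le d_{F'}$. Hence $W$ is not weakly optimal of defect $d_F$.

Suppose conversely that $W$ is not weakly optimal of defect $d_F$. Then it lies in a weakly optimal $W'$ such that either $\dws(W')<d_F$, or $\dws(W')=d_F$ and $\dim W'>k_F$. By Proposition \ref{prop:member}, $W'$ is a member of some $F'\succ F$, so $W_T$ misses $Z^\circ$.

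Together with Proposition \ref{prop:member}, this proves (i). The set $Z^\circ$ is non-empty by the definition of $\cF$.
\end{proof}

\section{A B\'ezout inequality for tangency strata}\label{sec:diff}

\subsection{The statement}
Let $\bar M$ be a smooth irreducible projective variety of dimension $N\geq5$. Let $D$ be an effective base point free divisor whose complement $M$ is affine. The morphism defined by $D$ is then finite on $M$, as a map to an affine space. So $D$ is nef and big, and every non-empty subvariety of $M$ has positive degree. Put $R_t=H^0(\bar M,tD)\subset\cO(M)$.

Assume that $T_{\bar M}(D)$ is generated over $M$. Its global sections map $R_t$ into $R_{t+2}$, and its determinant $\cO(ND-K)$ is also generated over $M$. Let $\Xi$ be a finite set of global sections of $T_{\bar M}(D)$, and let $\cD_q\subset T_qM$ be their span at $q$. Call a connected locally closed subscheme $\Sigma\subset M$ \emph{regular} if it is smooth and both $\dim\cD_q$ and $\dim(\cD_q\cap T_q\Sigma)$ are constant on it.

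\begin{prop}\label{prop:strat}
Let $Y\subsetneq M$ be the zero set of some elements of $R_1$, and let $\tau=(4N)^{2N}$. Then $Y$ has a finite partition into regular strata $\Sigma$, each open in the zero set of some elements of $R_\tau$, such that
\[
\sum_\Sigma\deg_D\Sigma\le(2N\tau)^N\deg_DY\le(4N)^{3N^2}\deg_DY .
\]
\end{prop}

\subsection{Reduced equations}

\begin{lem}\label{lem:gens}
Let $\fb\subset\cO_M$ be a non-zero ideal generated by elements of $R_t$, where $t\geq1$, and let $0<c\le N$ be rational. Then $\cJ(\fb^c)$ is generated by elements of $R_{4Nt}$. Moreover, the differentials of the elements of $R_{4N}$ span every cotangent space of $M$.
\end{lem}

\begin{proof}
Extend $\fb$ to $\bar M$ by viewing its generators as sections of $\cO(tD)$. By (M3) and Lemma \ref{lem:reg}, the sheaf $\cJ(\fb^c)(K+(Nt+1+N)D)$ is generated over $M$. Multiplying by sections of $\cO(ND-K)$ gives generators in $R_{Nt+2N+1}\subset R_{4Nt}$.

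For the second assertion, let $\fb$ be generated by the elements of $R_1$ vanishing at $q$, and let $c=\lct_q\fb$. As $q$ is an isolated zero of $\fb$, (M1) and (M2) show that $\cJ(\fb^c)$ is the maximal ideal at $q$.
\end{proof}

\subsection{Filtrations}
A \emph{filtration of level $t$} is a sequence of closed subschemes $Y_0,\dots,Y_h$ of $M$, each defined by elements of $R_t$, whose supports decrease from $Y$ to $\emptyset$. Its \emph{pieces} are the open subschemes $Y_i\setminus Y_{i+1}$ of the $Y_i$. We impose no bound on $h$.

\begin{lem}\label{lem:refine}
Suppose that there is a filtration of level $t$ such that all irregular connected components of its pieces have dimension at most $s$, where $s\geq0$. Then there is one of level $(4N)^2t$ for which they all have dimension less than $s$.
\end{lem}

\begin{proof}
We subdivide each piece $P=Y_i\setminus Y_{i+1}$. Let $\fb$ and $\fb'$ be the ideals of $Y_i$ and $Y_{i+1}$. For each value $c$ of $\lct_q\fb$ on $Y_i$, put $\cJ_c=\cJ(\fb^c)$. Let $\cJ_{c}^-$ be the corresponding ideal for the next smaller value, or $\cO_M$ if there is none. Let $P_c$ be the reduced locally closed set $\{q\in P:\lct_q\fb=c\}$. By (M1) and (M2), $\cJ_c$ is the ideal of $P_c$ near each point of $P_c$.

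Let $f$ run through generators of $\cJ_c$ in $R_{4Nt}$, let $g$ run through a basis of $R_{4N}$, let $\partial$ run through a basis of $H^0(T_{\bar M}(D))$, and let $\xi$ run through $\Xi$. Form the block diagonal matrix $\mathsf M_c$ with blocks $(\partial f)$, $(\xi f)$ and $(\xi g)$. Its entries lie in $R_{5Nt}$, and its rank is everywhere at most $3N$. At $q\in P_c$ the three blocks have ranks
\begin{equation}\label{eq:ranks}
N-\dim T_qP_c,\qquad\dim\cD_q-\dim(\cD_q\cap T_qP_c),\qquad\dim\cD_q .
\end{equation}
For $0\le\rho\le3N$, let $\mathfrak d_{c,\rho}$ be the ideal of minors of $\mathsf M_c$ of size $\rho+1$. Replace $Y_i$ by the subschemes with ideals
\[
(\cJ_c+\mathfrak d_{c,\rho})\cdot\cJ_c^-\cdot\fb',
\]
listed in decreasing lexicographic order of $(c,\rho)$. These ideals have generators of level $(15N^2+4N+1)t\le(4N)^2t$. Their supports decrease and contain $Y_{i+1}$, and the first is the support of $Y_i$. The new pieces are the sets
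\[
P_{c,\rho}=\{q\in P_c:\operatorname{rank}\mathsf M_c(q)=\rho\},
\]
with the scheme structure defined by $\cJ_c+\mathfrak d_{c,\rho}$. The ranks \eqref{eq:ranks} are lower semicontinuous and have constant sum on $P_{c,\rho}$, so they are locally constant there.

On a regular connected component of $P$, the threshold and the ranks \eqref{eq:ranks} are constant. Such a component is therefore a connected component of one $P_{c,\rho}$, still with its reduced structure.

Any other connected component $Q$ of a $P_{c,\rho}$ lies in an irregular component of $P$, so $P_c$ has dimension at most $s$ near $Q$. Suppose that $Q$ has an irreducible component $Q_1$ of dimension $s$. As $P_c$ is reduced, $\dim T_qP_c=s$ at a general point of $Q_1$, and hence at every point of $Q_1$. So $P_c$ is smooth and coincides with $Q_1$ near each point of $Q_1$. Thus $Q=Q_1$ is open in $P_c$. The ideal $\mathfrak d_{c,\rho}$ vanishes on $P_c$ near $Q$, so $Q$ is reduced. By \eqref{eq:ranks}, it is regular.
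\end{proof}

\subsection{Proof of Proposition \ref{prop:strat}}\label{sec:count}
Start with the filtration $Y\supset\emptyset$ of level $1$, and apply Lemma \ref{lem:refine} for $s=N-1,\dots,0$. We obtain a filtration $(Y_i)$ of level $\tau$ in which all connected components of all pieces are regular. These are the strata. It remains to bound their degrees.

Fix $j$ with $0\le j<N$, and choose general $\lambda_1,\dots,\lambda_j\in R_1$. By Bertini's theorem, they have exactly $\deg_D\Sigma$ common zeros on each stratum $\Sigma$ of dimension $j$. Let $\Lambda_i$ be the set of these zeros on the $j$--dimensional strata of $Y_i\setminus Y_{i+1}$. Those strata are open in $Y_i$, so $\Lambda_i$ consists of isolated points of $Y_i\cap\{\lambda_1=\dots=\lambda_j=0\}$.

Let $q\in\Lambda_i$. By Lemma \ref{lem:interp}, some section of $\cO(K+(N\tau+1)D)$ is non-zero at $q$ and vanishes on the rest of $\Lambda_i$. Multiply it by a section of $\cO(ND-K)$ and by an equation of $Y_{i+1}$ in $R_\tau$, both non-zero at $q$. The result is a function $f_q\in R_{2N\tau}$ that is non-zero at $q$ and vanishes on $\Lambda_i\setminus\{q\}$ and on every $\Lambda_{i'}$ with $i'>i$.

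The matrix of values $f_q(q')$ is triangular with non-zero diagonal, so the $f_q$ are linearly independent on $Y$. Applying \eqref{eq:hilb} to the components of $Y$ gives
\[
\sum_{\dim\Sigma=j}\deg_D\Sigma\le\dim R_{2N\tau}|_Y\le2(2N\tau)^{N-1}\deg_DY.
\]
Summing over $j$ completes the proof.\qed

\section{Bounds for the degrees of families and their members}

We return to the notation of Section \ref{sec:main}. Since $n\geq2$, we have
\[
N\le2n^2+5n\le\tfrac92n^2,\qquad 4N\le(2n)^4,\qquad a\le(2n)^{3n},\qquad b\le(2n)^{4n}.
\]
Hence
\begin{equation}\label{eq:const}
(n+1)(4N)^{3N^2+N}b^na^{n^2}\le(2n)^{248n^4+3n^4}\le c_n.
\end{equation}
Lemma \ref{lem:uniform} (ii) gives $w\le a^n\mu(V)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The class of $D$ is $2N(bwL+H_\infty)$, so
\[
\deg_DY=(2N)^{m+2r}\binom{m+2r}{m}(bw)^m\deg V\le(4N)^N(bw)^m\deg V.
\]
Let $\Sigma$ be a stratum with $\dim V_\Sigma=j$. Since $L$ and $H_\infty$ are nef, the projection formula gives
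\[
\deg_D\Sigma\geq(bw)^j\,L^j\cdot H_\infty^{\dim\Sigma-j}\cdot\bar\Sigma\geq(bw)^j\deg V_\Sigma .
\]
Each stratum contributes at most one family to $\cF$, and its support is $V_\Sigma$. There are $n+1$ charts. By Proposition \ref{prop:strat}, the sum in (ii) is therefore at most
\[
(n+1)(4N)^{3N^2+N}(bw)^{m-j}\deg V,
\]
and we conclude by \eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
We use a perturbed resultant, as in \cite{Can}. Let $\Sigma$ be a stratum and $j=\dim V_\Sigma$. It suffices to find, for each irreducible $V'\subset S$ strictly containing $V_\Sigma$, a form of weight at most $c_n\mu(V)$ that vanishes on $V_\Sigma$ but not on $V'$.

Put $\sigma=2N\tau$. The elements of $R_\tau$ are the polynomials of degree at most $\sigma$ in the coordinates $z_1,\dots,z_{2r}$ of $\AAA^{2r}$, with coefficients in $H^0(\bar S,\sigma wE)$. The stratum $\Sigma$ is open in the zero set of some of these. Adjoin $\dim\Sigma-j$ general affine linear equations in the $z_i$. They cut out a subset $\Sigma'\subset\Sigma$ of pure dimension $j$ whose projection is dense in $V_\Sigma$. Let $g_0,\dots,g_{2r}$ be general linear combinations of all these equations. Since $j<\dim V'$, their common zero set in $(V'\cap U)\times\AAA^{2r}$ has dimension less than $\dim V'$ near $\Sigma'$.

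Homogenize the $g_i$ to degree $\sigma$ with a new variable $z_0$, and expand
\[
{\rm Res}(g_0+\epsilon z_0^\sigma,\dots,g_{2r}+\epsilon z_{2r}^\sigma)=\sum_ih_i\epsilon^i .
\]
This polynomial is monic in $\epsilon$, so there is a first coefficient $h_{i_0}$ not vanishing identically on $V'$. The perturbed equations define a subset of $(V'\cap U)\times\AAA^{2r}\times\AAA^1$ whose components all have dimension at least $\dim V'$. Each point of $\Sigma'\times\{0\}$ is therefore a limit of solutions with $\epsilon\ne0$. At these solutions $\epsilon^{-i_0}{\rm Res}$ vanishes. Hence $h_{i_0}$ vanishes on $p(\Sigma')$, and so on $V_\Sigma\cap U$.

The resultant has degree $(2r+1)\sigma^{2r}$ in the coefficients. Multiplying $h_{i_0}$ by a power of $\Delta$ thus gives the required form, of weight
\[
(2r+1)\sigma^{2r+1}bw\le\sigma^Nbw\le c_n\mu(V).\qedhere
\]
\end{proof}

The next lemma is a version of \cite[Lemma 30]{BD} in which both degrees are measured in $S$, so that no constant is lost. For the comparison of line bundles, see also \cite[Section 5.3]{KY}.

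\begin{lem}\label{lem:fiber}
Every member $W$ of a family $F=(T,Z)$ satisfies $\deg W\le\deg|F|$.
\end{lem}

\begin{proof}
Put $k=k_F$ and $j=\dim Z$, and let $C$ be the Zariski closure of $\phi_T(Z)$. For general $y\in C$, let $\theta(y)=\int_{Z_y}\iota_T^*\omega^k$, where $Z_y$ is the fiber over $y$. By \eqref{eq:vol}, this is the degree of the cycle $\iota_{T*}[Z_y]$.

We first show that $\theta(y)\geq\deg W$. Let $\tilde\phi:\tilde Z\to\tilde C$ be the induced map of normalizations. Some $k$--dimensional component of a fiber of $\tilde\phi$ maps onto $W$. Take general forms $\lambda_0,\dots,\lambda_k$ of weight $a$, and consider
\[
(\tilde\phi,\lambda_1/\lambda_0,\dots,\lambda_k/\lambda_0):\tilde Z\setminus\{\lambda_0=0\}\longrightarrow\tilde C\times\AAA^k .
\]
This is a map of irreducible $j$--dimensional varieties. By Bertini's theorem, one of its fibers has at least $a^k\deg W$ isolated points. The target is normal, so by Zariski's main theorem the map is dominant of degree at least $a^k\deg W$. On the other hand, its fiber over a general point $(y,z)$ has at most $a^k\theta(y)$ points. Hence $\theta(y)\geq\deg W$.

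Let $\omega_2$ be the analogue of $\omega$ on $S_{T,2}$. Up to a factor $2\pi$, the form $\omega$ is minus the Ricci form of any invariant K\"ahler metric on $X$, and likewise for $\omega_2$. The space $X$ has non-positive sectional curvature and $X_\gH=X_1\times X_2$ is totally geodesic. Therefore
\[
-{\rm Ric}_X|_{X_\gH}\geq-{\rm Ric}_{X_\gH}\geq-{\rm Ric}_{X_2},
\]
that is, $\iota_T^*\omega\geq\phi_T^*\omega_2\geq0$. Since $Z\to|F|$ is birational, \eqref{eq:vol} and Fubini's theorem give
\[
\deg|F|=\int_Z\iota_T^*\omega^j\geq\int_Z\iota_T^*\omega^k\wedge\phi_T^*\omega_2^{j-k}=\int_C\theta\,\omega_2^{j-k}\geq\deg W\cdot\deg C.
\]
As $\Gamma_2$ is neat, $\deg C\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Theorem \ref{thm:main} (i), $W$ is a member of some $F\in\cF$, and $\dim|F|\geq\dim W$. Now combine Lemma \ref{lem:fiber} with Theorem \ref{thm:main} (ii).
\end{proof}

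\begin{rem}\label{rem:neat}
Suppose that $\Gamma$ is not neat, so that $L$ is only a $\QQ$--line bundle. The group $\Gamma$ preserves a lattice in $\Lie\gG^\ad$, and the corresponding congruence subgroup of level $3$ is neat, of index $I\le3^{(\dim\gG^\ad)^2}$. In the resulting Galois cover, choose irreducible $W'\subset V'$ mapping onto $W\subset V$. The cover preserves weakly special defects, so $W'$ is weakly optimal in $V'$ if $W$ is weakly optimal in $V$. Hence
\[
\deg W\le\deg W'\le c_n(I\deg V)^{\dim V-\dim W+1}.
\]
\end{rem}

\begin{cor}\label{cor:Pi}
The sets $\Pi(d)$ of \cite{BD} have complexity $O_S(\deg(V)^{m+1})$.
\end{cor}

\begin{proof}
We use the notation $P$, $\Omega$, $\Theta$ of \cite[Section 6]{BD}. Let $A(k)$ be the closed set of points at which the leaf of the canonical foliation of $P\times\Omega$ meets $\Theta$ in dimension at least $k$. The proof of \cite[Proposition 14]{BD} writes $\Pi(d)$, over each component of $\Omega$, as the complement in some $A(k)$ of a union of $O_S(1)$ sets. Each of these is obtained from a single $A(k')$ by a product with a fixed variety, an intersection with a fixed variety, and a projection. These operations multiply degrees by $O_S(1)$, so it suffices to bound $\deg A(k)$.

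Cover $P\times\Omega$ by finitely many open sets, each closed in some $M=U\times\AAA^{q}$, where $U$ is the complement of the divisor $E$ of a form vanishing on $B$. We take as coordinates on $\AAA^q$ the matrix entries in a faithful unimodular representation of $\gG$, together with affine coordinates on $\Omega$. The connection is linear in the matrix entries, so the foliation extends to $M$. For $D=c(wE+H_\infty)$, with $c$ large and divisible in terms of $S$, Proposition \ref{prop:strat} applies to $Y=\Theta\cap M$. Moreover $\deg_DY=O_S(w^m\deg V)$ by B\'ezout's theorem.

A stratum with $k_\Sigma\geq k$ lies in $A(k)$, by the constant rank theorem. Conversely, an irreducible germ of dimension at least $k$ in the intersection of a leaf with $Y$ lies generically in one stratum, which then has $k_\Sigma\geq k$. So $A(k)\cap M$ is a union of closures of strata, and $\deg A(k)=O_S(w^m\deg V)$. Now use Lemma \ref{lem:uniform} (ii).
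\end{proof}

\section{Optimality of the exponents}

In both parts of Theorem \ref{thm:sharp} we construct examples with $\deg W\to\infty$. Then $\deg V\to\infty$ by Theorem \ref{thm:degree}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (a)]
The curve $Y(3)$ is $\PP^1$ minus four points, so $L=\cO(2,\dots,2)$. Put $c=m-k+1$. We work in $Y(3)^{m+1}\times\{{\rm point}\}\subset S$, with coordinates $x_1,\dots,x_k,y_1,\dots,y_c$. For a prime $p>3$, the image of $z\mapsto(z,pz)$ in $Y(3)^2$ has an equation $\Phi_p$ of bidegree $(p+1,p+1)$.

For large $t$, choose distinct primes $p_1,\dots,p_c\in[t,2t]$. Let $W$ be the weakly special subvariety uniformized by
\[
(z_1,\dots,z_k)\longmapsto(z_1,\dots,z_k,p_1z_1,\dots,p_cz_1).
\]
Its projection to the first $k$ coordinates has degree $[\Gamma(3):\Gamma(3)\cap\Gamma_0(p_1\cdots p_c)]=\prod_i(p_i+1)$. Hence $\deg W\geq t^c$.

The common zero set of the $\Phi_{p_i}(x_1,y_i)$ has dimension $k$ and contains $W$. Only countably many weakly special subvarieties contain $W$. So the zero set of a very general combination $\sum_i\lambda_i\Phi_{p_i}(x_1,y_i)$ contains none of them except $W$ itself. Let $V$ be an irreducible component of this zero set containing $W$. Then $\dim V=m$, $\deg V=O_n(t)$, and $W$ is a maximal weakly special subvariety of $V$.
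\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (b)]
Let $X_0$ be a slice $X_1\times\{x_2\}$ of dimension $k$. For $g\in\gG(\QQ)_+$, the subvariety $\pi(gX_0)$ is weakly special. We claim that these subvarieties have unbounded degree.

Suppose not. The group $\gG(\QQ)_+$ is dense in $\gG(\RR)^+$, and the Chow varieties of $S^*$ are compact. So $\pi(gX_0)$ lies in a $k$--dimensional subvariety for every $g\in\gG(\RR)^+$. By Theorem \ref{thm:AS} its Zariski closure is weakly special, and so $gX_0$ is again a slice of a triple. Only countably many slices pass through a point $x\in X_0$. Hence the stabilizer of $x$ in $\gG(\RR)^+$, which is connected, preserves $T_xX_0$. This space is therefore the tangent space of a product of irreducible factors of $X$. Since $X_0$ is totally geodesic, $X_0=X'\times\{x''\}$ for a decomposition $X=X'\times X''$ with both factors of positive dimension. But $\Gamma$ is an irreducible lattice, so $\pi(X_0)$ is dense in $S$. This contradiction proves the claim.

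Let $W=\pi(gX_0)$ have large degree. The forms of weight $at$ span a space of dimension at least $\binom{t+n}{n}$. By \eqref{eq:hilb}, their restrictions to $W$ span a space of dimension at most $(at)^k\deg W+k$. So some non-zero form of weight $O_n(\deg(W)^{1/(n-k)})$ vanishes on $W$. An irreducible component $V\supset W$ of its zero set has degree $O_S(\deg(W)^{1/(n-k)})$. By the choice of $k$, the subvariety $W$ is a maximal weakly special subvariety of $V$.
\end{proof}

Finally, in these examples any $F\in\cF$ having $W$ as a member satisfies $\deg|F|\geq\varepsilon\deg(V)^{m-k+1}$, by Lemma \ref{lem:fiber}. For large $\deg V$, Theorem \ref{thm:main} (ii) forces $\dim|F|=k$. Its exponent is therefore attained for $j=k$.

\begin{thebibliography}{99}
\bibitem{ADEF} V. Aslanyan, G. A. Dill, S. Eterovi\'c, and G. Fowler. Generic Zilber--Pink for Shimura varieties. arXiv:2612.22702.
\bibitem{BKU} G. Baldi, B. Klingler, and E. Ullmo. On the distribution of the Hodge locus. \emph{Invent. Math.}, 235, 2024.
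\bibitem{BU} G. Baldi and D. Urbanik. Effective atypical intersections and applications to orbit closures. arXiv:2406.16628.
\bibitem{Bin} G. Binyamini. Some effective estimates for Andr\'e--Oort in $Y(1)^n$. \emph{J. Reine Angew. Math.}, 767, 2020.
\bibitem{BD} G. Binyamini and C. Daw. Effective computations for weakly optimal subvarieties. \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1408. Numbering as in arXiv:2105.12760.
\bibitem{Bor} A. Borel. \emph{Linear algebraic groups}. Springer, second edition, 1991.
\bibitem{Can} J. Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.}, 9, 1990.
\bibitem{DJK} C. Daw, A. Javanpeykar, and L. K\"uhne. Effective estimates for the degrees of maximal special subvarieties. \emph{Selecta Math.}, 26, 2020.
\bibitem{DR} C. Daw and J. Ren. Applications of the hyperbolic Ax--Schanuel conjecture. \emph{Compos. Math.}, 154, 2018.
\bibitem{EL} L. Ein and R. Lazarsfeld. A geometric effective Nullstellensatz. \emph{Invent. Math.}, 137, 1999.
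\bibitem{Fuj} O. Fujino. Effective base point free theorem for log canonical pairs---Koll\'ar type theorem. \emph{Tohoku Math. J.}, 61, 2009.
\bibitem{Har} M. Harris. Functorial properties of toroidal compactifications of locally symmetric varieties. \emph{Proc. London Math. Soc.}, 59, 1989.
\bibitem{HZ} T. Hu and R. Zhang. Quantitative finiteness for maximal complex totally geodesic submanifolds of non-arithmetic ball quotients. arXiv:2611.03514.
\bibitem{Kaw} Y. Kawamata. Characterization of abelian varieties. \emph{Compos. Math.}, 43, 1981.
\bibitem{KY} B. Klingler and A. Yafaev. The Andr\'e--Oort conjecture. \emph{Ann. of Math.}, 180, 2014.
\bibitem{Kur} M. Kuranishi. On everywhere dense imbedding of free groups in Lie groups. \emph{Nagoya Math. J.}, 2, 1951.
\bibitem{Laz} R. Lazarsfeld. \emph{Positivity in algebraic geometry I, II}. Springer, 2004.
\bibitem{Mar} C. Mart\'inez. The number of maximal torsion cosets in subvarieties of tori. \emph{J. Reine Angew. Math.}, 755, 2019.
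\bibitem{MPT} N. Mok, J. Pila, and J. Tsimerman. Ax--Schanuel for Shimura varieties. \emph{Ann. of Math.}, 189, 2019.
\bibitem{Mum} D. Mumford. Hirzebruch's proportionality theorem in the non-compact case. \emph{Invent. Math.}, 42, 1977.
\bibitem{PS} J. Pila and T. Scanlon. Effective transcendental Zilber--Pink for variations of Hodge structures. arXiv:2105.05845.
\bibitem{RBG} L. R\'onyai, L. Babai, and M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.}, 14, 2001.
\bibitem{UY} E. Ullmo and A. Yafaev. Galois orbits and equidistribution of special subvarieties: towards the Andr\'e--Oort conjecture. \emph{Ann. of Math.}, 180, 2014.
\end{thebibliography}

\end{document}
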